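\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{problem}[definition]{Problem}
\newtheorem{claim}[definition]{Claim}
\newtheorem{fact}[definition]{Fact}
\newtheorem{remark}[definition]{Remark}

\newcommand{\Chr}{\mathrm{Chr}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\C}{\mathfrak C}
\newcommand{\A}{\mathfrak A}
\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\done}[1]{\hfill$\square_{\ref{#1}}$\medskip}

\begin{document}
\title{On Hanf numbers of the chromatic number\\ in NSOP$_1$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
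\maketitle

\begin{abstract}
Taylor asked how large the chromatic number of a graph must be to guarantee that there are graphs of arbitrarily large chromatic number with the same finite subgraphs. Halevi, Kaplan and Shelah bounded this Hanf number for stable graphs. We bound it for all graphs whose theory is NSOP$_1$. For such a graph $G$ we prove:
\begin{itemize}
\item If $\Chr(G)>\beth_2$, then $G$ has elementary extensions of arbitrarily large chromatic number.
\item The hypothesis $\Chr(G)>\aleph_0$ is enough when $|G|<\beth_\omega$. It is enough in all cardinalities unless there is an $\omega$-Erd\H os cardinal in $L$.
\item If $|G|\leq 2^\mu$ and $\Chr(G)>\mu$, then $G$ contains every finite clique. This answers a question of Halevi, Kaplan and Shelah.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an infinite graph, and let $\Chr(G)$ be its chromatic number. A central theme of infinite graph theory is:

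\begin{problem}
What does a large chromatic number imply about the finite subgraphs of $G$?
\end{problem}

Taylor's version of this asks for a Hanf number.

\begin{problem}\label{taylor}
{\rm (\cite[Problem 1.14]{Ta})} Find the least cardinal $\tau$ such that whenever $\Chr(G)\geq\tau$, there are graphs of arbitrarily large chromatic number with the same finite subgraphs as $G$.
\end{problem}

\begin{conjecture}\label{tconj}
{\rm (Taylor, see \cite{EHS})} $\tau=\aleph_1$.
\end{conjecture}

Hanf's argument shows that $\tau$ exists, but gives no explicit bound. Komj\'ath and Shelah \cite{KoSh2} showed that Conjecture \ref{tconj} consistently fails for a graph of cardinality $\aleph_1$, and that $\tau\leq\aleph_2$ is consistent.

\begin{definition}
$G$ is \underline{unbounded} iff it has elementary extensions of arbitrarily large chromatic number.
\end{definition}

An unbounded graph satisfies the conclusion in Problem \ref{taylor}. A sufficient condition for unboundedness is to contain all finite subgraphs of a shift graph $\mathrm{Sh}_n(\omega)$. The vertices of this graph are the increasing $n$-tuples, and $(a_0,\dots,a_{n-1})$ is joined to $(a_1,\dots,a_n)$. The \emph{strong} Taylor conjecture said that every uncountably chromatic graph meets this condition. It was refuted in \cite{HaKo}.

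Halevi, Kaplan and Shelah obtained positive results by restricting the first-order theory of $G$.

\begin{fact}\label{stable}
{\rm (\cite{HKS1}, \cite{HKS2})} If $G$ is stable and $\Chr(G)>\beth_2$, then $G$ contains all finite subgraphs of some $\mathrm{Sh}_n(\omega)$, and so is unbounded. One may replace $\beth_2$ by $2^{\aleph_0}$ for superstable $G$, and by $\aleph_0$ for $\omega$-stable $G$.
\end{fact}

\begin{fact}\label{simple}
{\rm (\cite{HKS3})} If the theory of $G$ is simple, $|G|\leq2^\mu$ and $\Chr(G)>\mu$, then $G$ contains every finite clique.
\end{fact}

They ask in \cite[\S3]{HKS3} whether Fact \ref{simple} extends to NSOP$_1$ graphs and to NIP graphs. The first of these classes is our subject.

\begin{definition}
{\rm (\cite{DzSh})} A theory has \underline{SOP$_1$} iff there are a formula $\phi(x,y)$ and tuples $\langle a_\eta:\eta\in{}^{\omega>}2\rangle$ such that
\begin{enumerate}
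\item $\{\phi(x,a_{\eta\restriction k}):k<\omega\}$ is consistent for every $\eta\in{}^\omega2$, and
\item $\phi(x,a_{\eta^\frown1})\wedge\phi(x,a_\nu)$ is inconsistent whenever $\nu$ extends $\eta^\frown0$.
\end{enumerate}
A graph is \underline{NSOP$_1$} iff its complete theory does not have SOP$_1$.
\end{definition}

This class contains all graphs interpretable in simple structures. It also contains the graphs interpretable in many structures that are not simple, such as $\omega$-free PAC fields and infinite-dimensional vector spaces with a generic bilinear form over an algebraically closed field (see \cite{KaRa1}).

A subset $S$ of an algebra is \emph{free} iff no $a\in S$ lies in the subalgebra generated by $S\setminus\{a\}$. Our main result is:

\begin{theorem}\label{main}
Let $G$ be an NSOP$_1$ graph. Each of the following conditions implies that $G$ is unbounded.
\begin{enumerate}
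\item $\Chr(G)>\beth_2$.
\item $\Chr(G)>\aleph_0$ and $|G|<\beth_\omega$.
\item $\Chr(G)>\aleph_0$, and some algebra on $V$ with countably many operations has no infinite free subset.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
For NSOP$_1$ graphs the Hanf number of Problem \ref{taylor} is at most $(\beth_2)^+$. If no cardinal satisfies $\lambda\to(\omega)^{<\omega}_2$ in $L$, then Conjecture \ref{tconj} holds for all NSOP$_1$ graphs.
\end{corollary}

We also answer the question from \cite{HKS3}.

\begin{theorem}\label{clique}
If $G$ is NSOP$_1$, $|G|\leq2^\mu$ and $\Chr(G)>\mu$, then $G$ contains every finite clique.
\end{theorem}

\begin{remark}{\rm
For NIP graphs the answer is negative. The graph of \cite{ErRa} on the increasing triples from $\mu^+$ is triangle-free and has chromatic number $\mu^+$. It is definable in a linear order, so it is NIP.}
\end{remark}

In broad outline we follow the work of Grossberg and Shelah \cite{GrSh} on Hanf numbers of the order property. They place one large witness inside $\langle H(\chi),\in\rangle$ and collapse it to a small witness that works in every cardinality. Two of their tools have analogues here.
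\begin{itemize}
\item Ordinal-valued functions are well founded modulo an $\aleph_1$-complete filter. In Section 3 we use a well ordering of the vertices to collapse a large chromatic number to a countable configuration of finite depth.
\item The back-and-forth invariants of well-founded trees are counted by the $\beth$ function. In Section 4 we use iterated sets of colors to recover arbitrarily large chromatic numbers from the configuration.
\end{itemize}
No theorem of \cite{GrSh} is assumed. The difficulty special to NSOP$_1$ theories is that their independence relation is not preserved when the base is enlarged. The proof of Fact \ref{simple} uses that property of forking, and the proof of Fact \ref{stable} uses a description of saturated models that characterizes stability.

\medskip
\noindent{\bf Notation:} $\mu$ and $\theta$ are infinite cardinals. From now on $G$ is an infinite NSOP$_1$ graph, $T$ is its theory in the language $\{E\}$, and $\C$ is a monster model of $T$. A \emph{model} is a small elementary submodel of $\C$. Tuples may be infinite, and sets are identified with enumerations of them. We write $a\equiv_Xb$ for $\tp(a/X)=\tp(b/X)$, and $XY$ for $X\cup Y$. Types and independence refer to $T$ unless we say otherwise.

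\section{Review}

Kaplan and Ramsey \cite{KaRa1} found the independence relation suited to NSOP$_1$ theories.

\begin{definition}
Let $M$ be a model.
\begin{enumerate}
\item A \underline{Morley sequence} over $M$ is a sequence $\langle b_i:i<\omega\rangle$ such that, for some global $M$-invariant type $q$, each $b_i$ realizes $q\restriction Mb_{<i}$.
\item $\phi(x,b)$ \underline{Kim-divides} over $M$ iff $\{\phi(x,b_i):i<\omega\}$ is inconsistent for some Morley sequence over $M$ with $b_0=b$.
\item $a\ind{M}b$ iff no formula in $\tp(a/Mb)$ Kim-divides over $M$.
\end{enumerate}
\end{definition}

This relation is invariant under automorphisms, passes to subtuples, and has finite character.

\begin{fact}\label{kim}
Let $M\prec N$ be models.
\begin{enumerate}
\item If $\tp(a/Mb)$ is finitely satisfiable in $M$, then $a\ind{M}b$.
\item {\rm (Symmetry)} $a\ind{M}b$ iff $b\ind{M}a$.
\item {\rm (Extension)} If $a\ind{M}b$, then for every $c$ there is $c'\equiv_{Mb}c$ with $a\ind{M}bc'$.
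\item Let $\Gamma(x,y)$ be a partial type over $M$, and let $\langle b_i:i<\omega\rangle$ be a Morley sequence over $M$. If $\bigcup_i\Gamma(x,b_i)$ is consistent, then $\Gamma(x,b_0)$ has a realization $a$ with $a\ind{M}b_0$.
\item {\rm (Transitivity)} If $a\ind{M}N$ and $a\ind{N}b$, then $a\ind{M}Nb$.
\item {\rm (Independence theorem)} Suppose $a\equiv_Ma'$, $a\ind{M}b$, $a'\ind{M}c$ and $b\ind{M}c$. Then there is $a''$ such that $a''\equiv_{Mb}a$, $a''\equiv_{Mc}a'$, $a''\ind{M}bc$ and $a''c\ind{M}b$.
\end{enumerate}
\end{fact}

Clauses (1)--(4) are from \cite{KaRa1}. Clause (4) combines Kim's lemma with the equality of Kim-forking and Kim-dividing. Clause (5) is from \cite{KaRa2}, and (6) is the strengthened independence theorem of \cite{KrRa}.

We need a form of (6) that also moves independence to a larger base. Its proof adapts an argument from \cite[\S3]{KaRa2}.

\begin{lemma}\label{lift}
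Let $N\equiv_MN'$ be models containing $M$. Suppose $b\ind{M}N$, $c\ind{M}N'$ and $b\ind{M}c$. Then there is $N''$ such that
\[ N''\equiv_{Mb}N,\qquad N''\equiv_{Mc}N',\qquad bc\ind{M}N'',\qquad b\ind{N''}c. \]
\end{lemma}

\pf Choose $c_0$ with $c_0N\equiv_McN'$. Let $\Gamma(x,y)$ say that
\[ x\equiv_Nc_0,\qquad xy\equiv_Mcb,\qquad xy\ind{M}N. \]
This is a partial type over $N$. The last condition is the set of negations of the formulas over $N$ that Kim-divide over $M$.

Let $\langle b_i:i<\omega\rangle$ be a Morley sequence over $N$, generated by a type finitely satisfiable in $N$, with $b_0=b$. By transitivity, $b_i\ind{M}Nb_{<i}$.

We choose $c_i\equiv_Nc_0$ with $c_i\ind{M}Nb_{<i}$ by induction on $i$. Given $c_i$, take $c_i'$ with $c_i'b_i\equiv_Mcb$. Apply the independence theorem to $c_i$ over $Nb_{<i}$ and $c_i'$ over $b_i$. It gives $c_{i+1}$ such that
\[ c_{i+1}\equiv_{Nb_{<i}}c_i,\quad c_{i+1}b_i\equiv_Mcb,\quad c_{i+1}\ind{M}Nb_{\leq i},\quad c_{i+1}b_i\ind{M}Nb_{<i}. \]
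Then $c_{i+1}$ realizes $\Gamma(x,b_k)$ for every $k\leq i$.

By Fact \ref{kim}(4), applied over $N$, some $c^*$ realizes $\Gamma(x,b)$ and satisfies $c^*\ind{N}b$. Let $N''$ be the image of $N$ under an automorphism over $Mb$ that takes $c^*$ to $c$.
\done{lift}

We also use two combinatorial facts. The first is the Erd\H os--Hajnal coloring of shift graphs \cite{ErHa}.

\begin{fact}\label{shift}
If $|V|\leq\beth_n(\mu)$, then there is $F:V^{n+1}\to\mu$ such that $F(a_0,\dots,a_n)\neq F(a_1,\dots,a_{n+1})$ whenever $a_i\neq a_{i+1}$ for all $i\leq n$.
\end{fact}

To see this, send a pair $(a,b)$ of distinct members of ${}^\lambda2$ to $(\xi,a(\xi))$, where $\xi$ is the first place at which they differ. The pairs $(a,b)$ and $(b,c)$ receive different values. Now iterate $n$ times.

\begin{fact}\label{free}
{\rm (\cite{DePa})} Assume the axiom of constructibility. If $\lambda\not\to(\omega)^{<\omega}_2$, then some algebra on $\lambda$ with countably many operations has no infinite free subset.
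\end{fact}

An algebra has no infinite free subset iff the tree of its finite one-to-one sequences with free range is well founded. This is absolute between $L$ and the universe. So Corollary \ref{cor} follows from Theorem \ref{main}.

\section{Collapsing a large chromatic number}

The following is the small witness that replaces a large chromatic number.

\begin{definition}\label{link}
Let $1\leq n<\omega$. A \underline{link of depth $n$} consists of countable models $A=A^0\succ A^1\succ\dots\succ A^n$, an elementary map $\pi:A\to\C$ and an element $u\in A$ such that, with $B^j:=\pi[A^j]$ and $B:=B^0$,
\begin{enumerate}
\item $u$ is adjacent to $\pi(u)$,
\item $B^{j+1}\subseteq A^j$ and $A^j\ind{B^{j+1}}B^j$ for every $j<n$,
\item $\pi$ is the identity on $A^n$.
\end{enumerate}
\end{definition}

In this section $\A$ is an expansion of $G$, in a countable language, by a well ordering $<$ and by Skolem functions for the whole expanded language, including a constant. The substructure generated by $X$ is $\Sk(X)$. Every substructure of an elementary extension of $\A$ is an elementary substructure.

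The next lemma is proved for simple theories in \cite[\S3]{HKS3}, using local character and base monotonicity. We use reflection along the well ordering instead, as in \cite{KoSh1}.

\begin{lemma}\label{hull}
Let $A$ and $B$ be substructures of an elementary extension of $\A$, both well ordered by $<$. Then $A\ind{A\cap B}B$.
\end{lemma}

\pf Let $D:=A\cap B$. The set $A\cup B$ is well ordered. For an initial segment $I$ of it, let
\[ A_I:=\Sk(D\cup(A\cap I)),\qquad B_I:=\Sk(D\cup(B\cap I)). \]
We prove $A_I\ind{D}B_I$ by induction on $I$. This is clear for $I=\emptyset$, and limit stages follow from finite character.

Suppose it holds for $I$, and let $a$ be the next element. If $a\in D$, neither structure changes. By symmetry we may therefore assume $a\in A\setminus B$. Then $B_I$ does not change.

We claim that $\tp(B_I/A)$ is finitely satisfiable in $A_I$. A finite tuple from $B_I$ has the form $\bar t(\bar d,\bar b)$, where $\bar t$ is a tuple of terms, $\bar d\in D$, and all entries of $\bar b$ are below $a$. Suppose $\phi(\bar t(\bar d,\bar b),\bar e)$ holds with $\bar e\in A$. The elementary substructure $A$ contains $a$, $\bar d$ and $\bar e$. So there is $\bar b'\in A$, with all entries below $a$, such that $\phi(\bar t(\bar d,\bar b'),\bar e)$ holds. The tuple $\bar t(\bar d,\bar b')$ lies in $A_I$, which proves the claim.

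Hence $B_I\ind{A_I}A$. Together with $B_I\ind{D}A_I$, transitivity gives $B_I\ind{D}A$.
\done{hull}

\begin{corollary}\label{orbits}
Let $v\in V$, and let $u$ be a neighbor of $v$ in an elementary extension of $\A$. Suppose $u$ and $v$ have the same type in the language of $\A$. Let $A:=\Sk(u)$, let $\pi:A\to\Sk(v)$ be the isomorphism taking $u$ to $v$, and let
\[ A^j:=\{a\in A:\pi(a),\dots,\pi^j(a)\mbox{ are defined and belong to }A\}. \]
If $\pi$ is the identity on $A^n$, then these objects form a link of depth $n$.
\end{corollary}

\pf The sets $A^j$ and $B^j:=\pi[A^j]$ are countable substructures. They are well ordered, because $\Sk(v)\subseteq V$ and $\pi$ preserves $<$. By definition $A^j\cap B^j=B^{j+1}$. Apply Lemma \ref{hull}. Note that $n\geq1$, since $u\neq v$.
\done{orbits}

It remains to bound the lengths of the nontrivial orbits of $\pi$.

\begin{theorem}\label{collapse}
If $\Chr(G)>\beth_2$, then $T$ has a link.
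\end{theorem}

\pf Let $\chi$ be a large regular cardinal. Take $N\prec\langle H(\chi),\in\rangle$ of cardinality $2^{\aleph_0}$, closed under $\omega$-sequences, with $\A\in N$. Each vertex $w$ determines the $\aleph_1$-complete ultrafilter $\{Z\in N\cap\mathcal P(V):w\in Z\}$ of the algebra $N\cap\mathcal P(V)$. There are at most $\beth_2$ of these, so two adjacent vertices $u,v$ determine the same one.

Let $\mathcal F:=N\cap{}^VV$, and let
\[ X:=\{f(u):f\in\mathcal F\},\qquad Y:=\{f(v):f\in\mathcal F\}. \]
The map $\pi:f(u)\mapsto f(v)$ is a well-defined order isomorphism from $X$ onto $Y$. It commutes with every $f\in\mathcal F$, and it extends the isomorphism of Corollary \ref{orbits}. We shall use the following closure property.
\begin{quote}
$(*)$ Let $f_m\in\mathcal F$ and $a_m\in X$ for $m<\omega$. If some $z\in V$ satisfies $f_m(z)=a_m$ for all $m$, then the least such $z$ is in $X$. The same holds for $Y$.
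\end{quote}
Indeed, write $a_m=g_m(u)$ with $g_m\in\mathcal F$. Let $h(w)$ be the least $z$ such that $f_m(z)=g_m(w)$ for all $m$, and let $h(w):=w$ if there is none. Both sequences of functions are in $N$, so $h\in\mathcal F$. The required element is $h(u)$.

Call $x\in X$ \emph{bad} iff for every $k\geq1$ there are $f^k_0,\dots,f^k_k\in\mathcal F$ whose values $a^k_i:=f^k_i(x)$ satisfy
\[ a^k_0\neq a^k_1\qquad\mbox{and}\qquad\pi(a^k_i)=a^k_{i+1}\mbox{ for all }i<k. \]
Since $\pi$ is one-to-one, this implies $a^k_i\neq a^k_{i+1}$ for all $i<k$.

We show that no element is bad. Otherwise let $x$ be the least bad element, with witnesses as above. We have $\pi(x)\neq x$, because $\pi$ moves $f^1_0(x)$.

\emph{Case 1: $x<\pi(x)$.} The elements $a^k_i$ with $i\geq1$ lie in $Y$. Let $y$ be least such that $f^k_i(y)=a^k_i$ whenever $1\leq i\leq k<\omega$. Then $y\leq x<\pi(x)$, and $y\in Y$ by $(*)$. So $x':=\pi^{-1}(y)$ is below $x$. We have $f^k_i(x')=a^k_{i-1}$ for $1\leq i\leq k$. As $k$ is arbitrary, $x'$ is bad, a contradiction.

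\emph{Case 2: $\pi(x)<x$.} Let $x'$ be least such that $f^k_i(x')=a^k_{i+1}$ whenever $i<k<\omega$. The element $\pi(x)$ satisfies these equations, so $x'\leq\pi(x)<x$. By $(*)$, $x'\in X$. Again $x'$ is bad, a contradiction.

In particular $u$ is not bad, so the condition fails for $u$ at some $k=n$. Every member of $\Sk(u)$ is $f(u)$ for some $f\in\mathcal F$. Thus $\pi$ is the identity on $A^n$, and Corollary \ref{orbits} applies.
\done{collapse}

With fewer colors we find the edge in an ultrapower. This limit argument is taken from the proof of Fact \ref{simple} in \cite{HKS3}.

\begin{theorem}\label{small}
Suppose $\Chr(G)>\mu$.
\begin{enumerate}
\item If $n\geq1$ and $|G|\leq\beth_n(\mu)$, then $T$ has a link of depth $n$.
\item If some algebra on $V$ with countably many operations has no infinite free subset, then $T$ has a link.
\end{enumerate}
\end{theorem}

\pf For (1), let $F$ be as in Fact \ref{shift}. For (2), include the given operations in $\A$, and let $F$ be a constant function on $V$.

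List the formulas in one variable of the language of $\A$ as $\psi_i(x)$, $i<\omega$. List the tuples of unary terms whose length is the arity of $F$ as $\bar t_i(x)$, $i<\omega$. Let $c_m(w)$ record the truth values of $\psi_i(w)$ and the values $F(\bar t_i(w))$ for $i<m$.

Suppose every vertex $w$ had an $m$ such that no neighbor of $w$ has the same value of $c_m$. Then $w\mapsto(m,c_m(w))$ would be a proper coloring with $\mu$ colors. Hence there is a vertex $v$ with neighbors $u_m$ such that $c_m(u_m)=c_m(v)$ for every $m$.

Let $u$ be the class of $\langle u_m:m<\omega\rangle$ in an ultrapower of $\A$ by a nonprincipal ultrafilter on $\omega$. Then $u$ and $v$ are as in Corollary \ref{orbits}, and we use its notation.

(1) Suppose $a\in A^n$ and $\pi(a)\neq a$. Choose terms $s_i$ with $s_i(u)=\pi^i(a)$ for $i\leq n$. For almost all $m$, consecutive entries of the sequence
\[ s_0(u_m),\ s_0(v),\ s_1(v),\ \dots,\ s_n(v) \]
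are distinct, and its first $n+1$ entries are $s_0(u_m),\dots,s_n(u_m)$. For large $m$, the function $F$ has the same value on the first $n+1$ entries as on the last $n+1$. This contradicts the choice of $F$.

(2) We first check the well-known fact that $\A$ has no infinite chain of substructures $C_0\supsetneq C_1\supsetneq\cdots$. Given such a chain, let $a_m:=\min(C_m\setminus C_{m+1})$. These elements are distinct, so they increase along some infinite $S\subseteq\omega$.

The set $\{a_m:m\in S\}$ is not free. So for some $m\in S$ and some term $t$ we have $a_m=t(\bar a,\bar a')$, where the entries of $\bar a$ have smaller indices in $S$ and those of $\bar a'$ have larger ones. The entries of $\bar a$ are below $a_m$, and $\bar a'\in C_{m+1}$. As $C_m\prec\A$, there is $\bar b\in C_m$ with entries below $a_m$ such that $a_m=t(\bar b,\bar a')$. By the minimality of $a_m$ we have $\bar b\in C_{m+1}$. Then $a_m\in C_{m+1}$, a contradiction.

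The $B^j$ form a decreasing chain of substructures of $\A$, so $B^n=B^{n+1}$ for some $n$. Since $B^{n+1}\subseteq A^n$, the map $\pi$ sends $A^n$ into itself. The substructures $\pi^k[A^n]$ of $\A$, for $k\geq1$, also decrease, and so are eventually constant. As $\pi$ is one-to-one, it follows that $\pi[A^n]=A^n$. An automorphism of a well ordering is the identity, so Corollary \ref{orbits} applies.
\done{small}

\noindent{\em Proof of Theorem \ref{clique}.} By Theorem \ref{small}(1) there is a link of depth $1$. With $M:=A^1$ and $v:=\pi(u)$, we have adjacent elements $u\equiv_Mv$ such that $u\ind{M}v$.

We choose $u_k\equiv_Mu$, adjacent to all earlier $u_i$, with $u_k\ind{M}u_{<k}$. Start with $u_0:=u$. Given $u_k$, take $w$ with $u_kw\equiv_Muv$. Apply the independence theorem to $u_k$ over $u_{<k}$ and $w$ over $u_k$. This gives $u_{k+1}$. So $\C$ contains an infinite clique, and $G$ contains every finite one.
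\done{clique}

\section{Well-founded trees}

By Theorems \ref{collapse} and \ref{small}, the following completes the proof of Theorem \ref{main}.

\begin{theorem}\label{stretch}
If $T$ has a link, then $G$ is unbounded.
\end{theorem}

Fix a link of depth $n$, with the notation of Definition \ref{link}, and let $M:=A^n$. Before the proof we introduce trees built from copies of the link, and two operations on them.

\begin{definition}
\begin{enumerate}
\item A \underline{frame} is an elementary map $f:A\to\C$ that is the identity on $M$.
\item A frame $f$ is a \underline{child} of a frame $g$ iff $f\cup(g\circ\pi^{-1})$ is an elementary map on $A\cup B$.
\item A \underline{tree of height $h$} is a small rooted tree in which every maximal branch has exactly $h$ edges, with a frame at each node. The frames at the immediate successors of a node must be children of the frame at that node.
\item For a tree $P$, let $L^j=L^j(P)$ be the union of the ranges of the frames at levels $\geq j$. The root is at level $0$.
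\item A tree of height at most $n$, with frame $g$ at its root, is \underline{good} iff
\[ L^{j+1}\ind{g[A^{j+1}]}g[A^j]\qquad\mbox{for every }j<n. \]
\item If $P$ has height $n$, its \underline{base} is $L^n(P)$. A \underline{copy} of $P$ is its image under an automorphism that fixes the base pointwise.
\end{enumerate}
\end{definition}

If $f$ is a child of $g$, then $f(u)$ is adjacent to $g(u)$. Moreover
\[ g[A^j]=f[B^j]\subseteq f[A^{j-1}]\qquad\mbox{for }1\leq j\leq n. \]
So in a tree of height $n$ with root frame $g$, we have $g[A^j]\subseteq L^j$ for all $j\leq n$. In a good tree, transitivity and induction on $j$ give
\begin{equation}\label{deep}
L^j\ind{g[A^j]}g[A]\qquad\mbox{for every }j\leq n.
\end{equation}

\begin{claim}\label{promote}
Let $P$ be a good tree. One can add a new root below the root of $P$, and delete level $n+1$ if it is present, so that the resulting tree $P^+$ is good.
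\end{claim}

\pf Let $f$ be the root frame of $P$, and write $L^j$ for $L^j(P)$. We have $B\ind{B^1}A$. By extension, $f$ extends to an elementary map $\hat f$ on $A\cup B$ with $\hat f[B]\ind{f[B^1]}L^0$. Put $g:=\hat f\circ\pi$ at the new root. Then $f$ is a child of $g$.

Since $L^{j+1}(P^+)\subseteq L^j$, it suffices to show that $L^j\ind{g[A^{j+1}]}g[A^j]$ for $j<n$. For $j=0$ this holds by the choice of $\hat f$. For $j\geq1$, Definition \ref{link}(2) and (\ref{deep}) give
\[ f[B^j]\ind{f[B^{j+1}]}f[A^j]\qquad\mbox{and}\qquad f[B^j]\ind{f[A^j]}L^j. \]
By transitivity, $f[B^j]\ind{f[B^{j+1}]}L^j$. Finally, $f[B^j]=g[A^j]$ and $f[B^{j+1}]=g[A^{j+1}]$.
\done{promote}

A single frame is a good tree of height $0$. Applying Claim \ref{promote} $n$ times, we see that good trees of height $n$ exist.

\begin{claim}\label{merge}
Let $\langle P_s:s<\lambda\rangle$ be a small nonempty sequence of good trees of height $n$ such that
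\[ L^n(P_s)\ind{M}\textstyle\bigcup_{t<s}L^n(P_t)\qquad\mbox{for every }s<\lambda. \]
Then the $P_s$ have copies with a common root frame, such that identifying their roots gives a good tree.
\end{claim}

We call such a tree a \emph{merge} of the $P_s$. Its base is the union of their bases.

\medskip
\pf First consider two trees $P$ and $\tilde P$, with root frames $g,\tilde g$ and with sets $L^j,\tilde L^j$. By downward induction on $j\leq n$ we replace them by copies such that:
\begin{enumerate}
\item[(a)$_j$] $g\restriction A^j=\tilde g\restriction A^j$,
\item[(b)$_j$] $L^j\ind{g[A^j]}\tilde L^j$,
\item[(c)$_j$] $L^{i+1}\tilde L^{i+1}\ind{g[A^{i+1}]}g[A^i]$ for $j\leq i<n$.
\end{enumerate}

{\sf This is possible:} For $j=n$ the conditions are our hypothesis. Suppose they hold for $j+1$. We shall move $P$ only by automorphisms over $L^{j+1}$, and $\tilde P$ only by automorphisms over $\tilde L^{j+1}$. Since $g[A^{j+1}]\subseteq L^{j+1}$, this preserves (c)$_{j+1}$.

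Apply Lemma \ref{lift} over the model $g[A^{j+1}]$, with $b:=L^{j+1}$ and $c:=\tilde L^{j+1}$, and with $N$ and $N'$ enumerated by $g\restriction A^j$ and $\tilde g\restriction A^j$. Its hypotheses hold by (a)$_{j+1}$, (b)$_{j+1}$ and the goodness of the two trees. Move $P$ over $b$ so that $N$ goes to $N''$, and move $\tilde P$ over $c$ so that $N'$ goes to $N''$. Now (a)$_j$ and (c)$_j$ hold, and $b\ind{N''}c$.

By extension, move $\tilde P$ over $N''c$ so that $b\ind{N''}\tilde L^j$. By symmetry and extension, move $P$ over $N''b$ so that $L^j\ind{N''}\tilde L^j$. This gives (b)$_j$ and preserves (a)$_j$ and (c)$_j$.

{\sf This is enough:} By (a)$_0$ the root frames are equal, and (c)$_0$ says that the union is good.

For finitely many trees, merge them one at a time in the given order. For an arbitrary sequence, take variables for the values of all the frames, with a single set of variables for the common root frame $g$. Being a copy of $P_s$ is expressed by a type over $L^n(P_s)$. Goodness is expressed by the formulas $\neg\phi(\bar x,g(\bar a))$, where $j<n$, $\bar a\in A^j$, the formula $\phi(\bar x,\bar a)$ Kim-divides over $A^{j+1}$, and $\bar x$ is a tuple of variables from levels $\geq j+1$. These requirements are finitely satisfiable by the finite case, so compactness applies.
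\done{merge}

For a tree $P$ of positive height, let $P^-$ be $P$ without its last level. Thus, if $P$ is good of height $n$, then $P^-$ is the only immediate subtree of $P^+$.

\begin{definition}
Let $\mathbf c:\C\to\theta$ be a proper coloring. Define $d(P)$ by induction on the height of $P$.
\begin{enumerate}
\item If $P$ is a single frame $f$, then $d(P):=\mathbf c(f(u))$.
\item Otherwise $d(P):=\{d(Q):Q\mbox{ is an immediate subtree of }P\}$.
\end{enumerate}
\end{definition}

This resembles the back-and-forth invariant of \cite{GrSh}, for trees with colored leaves. Iterated sets of colors are also the classical tool for shift graphs. The value $d(P)$ depends only on the underlying tree and on the frames at its last level. In particular, copies have the same invariant. If $P$ has height $n$, then $d(P)$ is a subset of the iterated power set $\mathcal P^{n-1}(\theta)$, which has cardinality $\beth_{n-1}(\theta)$.

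\begin{claim}\label{new}
$d(P^-)\notin d(P)$ for every tree $P$ of positive height.
\end{claim}

\pf Use induction on the height. For height $1$, the claim says that $\mathbf c(g(u))\neq\mathbf c(f(u))$ when $f$ is a child of $g$. This holds because $\mathbf c$ is proper.

For greater height, suppose $d(P^-)=d(Q)$ for an immediate subtree $Q$ of $P$. The tree $Q^-$ is an immediate subtree of $P^-$. So $d(Q^-)\in d(P^-)=d(Q)$, contrary to the induction hypothesis.
\done{new}

The idea now is to merge trees that exhibit all available invariants, and then obtain a new invariant from Claim \ref{new}. This resembles the constructions of Zykov \cite{Zy} and of \cite{HaKo}.

\medskip
\noindent{\em Proof of Theorem \ref{stretch}.} Given $\theta$, let $\kappa:=\beth_n(\theta)^+$. Take $\C\succ G$ to be $\kappa$-saturated and strongly $\kappa$-homogeneous, and let ``small'' mean of cardinality less than $\kappa$. The link is countable, so we may assume it lies in $\C$. Suppose toward a contradiction that $\mathbf c:\C\to\theta$ is a proper coloring.

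A \emph{context} is a pair $K=(z,q)$, where $z$ is a small tuple and $q$ is a global extension of $\tp(z/M)$ that is finitely satisfiable in $M$. Contexts are ordered by extension in both coordinates. The union of a small chain of contexts is a context. A small set $X$ \emph{fits} $K$ iff $z$ realizes $q\restriction MX$.

The empty set fits every context. A set that fits an extension of $K$ also fits $K$. The union of a small increasing chain of sets that fit $K$ again fits $K$. If $X$ fits $K=(z,q)$, then in addition:
\begin{enumerate}
\item[(i)] $z\ind{M}X$.
\item[(ii)] Every small $X'\supseteq X$ can be moved by an automorphism over $MX$ to a set that fits $K$.
\item[(iii)] $K$ has an extension $K'=(zX,q')$ such that $XY$ fits $K$ whenever $Y$ fits $K'$.
\end{enumerate}
Clause (i) is Fact \ref{kim}(1). For (ii), let $z'$ realize $q\restriction MX'$, and apply an automorphism over $MX$ that takes $z'$ to $z$. This works because $q$ is $M$-invariant. For (iii), let $r$ be a global extension of $\tp(X/M)$ that is finitely satisfiable in $M$, and let $q':=q\otimes r$. This type is finitely satisfiable in $M$. The tuple $zX$ realizes $q'\restriction MY$ iff $X$ realizes $r\restriction MY$ and $z$ realizes $q\restriction MXY$.

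For a context $K$, let
\[ W(K):=\bigcup\{d(P):P\mbox{ is good, has height $n$, and its base fits }K\}. \]
By (ii), this subset of $\mathcal P^{n-1}(\theta)$ is nonempty. It can only shrink when $K$ is extended. There is no strictly decreasing sequence of such sets of length $\beth_{n-1}(\theta)^+$. So there is a context $K_0$ all of whose extensions have the same value $W:=W(K_0)$.

List $W$ as $\{w_s:s<\lambda\}$, where $\lambda\leq\beth_{n-1}(\theta)$. We build an increasing continuous chain of contexts $\langle K_s:s\leq\lambda\rangle$. Given $K_s$, we have $w_s\in W(K_s)$. So there is a good tree $P_s$ of height $n$ such that $w_s\in d(P_s)$ and its base $X_s$ fits $K_s$. Obtain $K_{s+1}$ from $K_s$ and $X_s$ by (iii).

By induction on $s\leq\lambda$, if $Y$ fits $K_s$, then $Y\cup\bigcup_{t<s}X_t$ fits $K_0$. In particular $X:=\bigcup_{s<\lambda}X_s$ fits $K_0$. The tuple of $K_s$ contains $\bigcup_{t<s}X_t$, so (i) and symmetry give $X_s\ind{M}\bigcup_{t<s}X_t$.

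By Claim \ref{merge}, the $P_s$ have a merge $P$. Its base is $X$, and
\[ d(P)=\bigcup_{s<\lambda}d(P_s)\supseteq W. \]
Let $P^+$ be given by Claim \ref{promote}. By (ii), move $P$ and $P^+$ together by an automorphism over $X$, so that the base of $P^+$ fits $K_0$. This does not change $d(P)$. Now
\[ d(P^-)\in d(P^+)\subseteq W\subseteq d(P), \]
which contradicts Claim \ref{new}. Hence $\Chr(\C)>\theta$.
\done{stretch}

The same two operations produce explicit finite graphs. Let $Z_1$ be a single vertex. To form the directed Zykov graph $Z_{k+1}$, take disjoint copies of $Z_1,\dots,Z_k$. For each choice of one vertex from every copy, add a new vertex that receives an arc from each chosen vertex. Then $\Chr(Z_k)=k$ \cite{Zy}.

Let $Z^n_k$ be the graph whose vertices are the directed paths $(x_0,\dots,x_n)$ in $Z_k$, with $(x_0,\dots,x_n)$ joined to $(x_1,\dots,x_{n+1})$. From an $r$-coloring of $Z^{n+1}_k$ we get a $2^r$-coloring of $Z^n_k$, by giving each path the set of colors of its continuations. So for fixed $n$, $\Chr(Z^n_k)$ tends to infinity with $k$.

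\begin{proposition}\label{zykov}
If $T$ has a link of depth $n$, then for every $k$ there is a graph homomorphism from $Z^n_k$ into $G$.
\end{proposition}

\pf By induction on $k$ we assign to each vertex $x$ of $Z_k$ a good tree $P_x$ of height $n$, and a tree $P^+_x$ as in Claim \ref{promote}. For each arc $y\to x$, we designate an immediate subtree of $P_x$. It must have the same underlying tree as $P_y^-$ and the same frames at its last level.

For $Z_1$, take any good tree of height $n$. For $Z_{k+1}$, move the configurations for $Z_1,\dots,Z_k$ over $M$ so that each is independent over $M$ from the earlier ones. If the new vertex $x$ receives arcs from $y_1,\dots,y_k$, let $P_x$ be a merge of $P^+_{y_1},\dots,P^+_{y_k}$.

To a directed path $(x_0,\dots,x_l)$ with $l\leq n$ we attach a node $\nu(x_0,\dots,x_l)$ at level $l$ of $P_{x_l}$. For $l=0$ it is the root. For $l>0$ it is the node corresponding to $\nu(x_0,\dots,x_{l-1})$ in the subtree designated by $x_{l-1}\to x_l$. By induction on $l\geq1$, this node is an immediate successor of $\nu(x_1,\dots,x_l)$.

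Send $(x_0,\dots,x_n)$ to $f(u)$, where $f$ is the frame at $\nu(x_0,\dots,x_n)$. This frame is a child of the frame at $\nu(x_1,\dots,x_n)$. The latter is also the frame at $\nu(x_1,\dots,x_{n+1})$, for every arc $x_n\to x_{n+1}$. So we have a homomorphism into $\C$. As $Z^n_k$ is finite, there is also one into $G$.
\done{zykov}

Thus, under any of the hypotheses of Theorem \ref{main}, the size of the smallest $r$-chromatic subgraph of $G$ is bounded by one of countably many fixed primitive recursive functions of $r$. Lambie-Hanson \cite{LH} showed that no such bound holds for uncountably chromatic graphs in general.

\section{Concluding Remarks}

The present paper does not give an explicit bound for arbitrary graphs. It suggests the following.

\begin{conjecture}
Every graph of chromatic number at least $\beth_{\omega_1}$ is unbounded.
\end{conjecture}

\begin{remark}{\rm
\begin{enumerate}
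\item By Theorem \ref{main}, a counterexample must have SOP$_1$. The same is true of any counterexample to Conjecture \ref{tconj} of cardinality less than $\beth_\omega$, such as the graph of \cite{KoSh2}.
\item The bound on the orbits in Theorem \ref{collapse} holds for every graph, and so does the argument with contexts once the two operations on trees are available. The hypothesis NSOP$_1$ supplies the independence in Lemma \ref{hull} and these two operations.
\item For stable graphs, Fact \ref{stable} gives all finite subgraphs of a shift graph. For NSOP$_1$ graphs we obtain this only from a link of depth $1$, where the shift graph is complete. In greater depth, Proposition \ref{zykov} gives the graphs $Z^n_k$ instead. We do not know whether every NSOP$_1$ graph with a link contains all finite subgraphs of some $\mathrm{Sh}_m(\omega)$.
\end{enumerate}}
\end{remark}

\end{document}
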